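\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[Piecewise linear systems with many limit cycles]{Constructing piecewise linear Li\'enard systems with superpolynomially many limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smale's version of Hilbert's sixteenth problem asks for a polynomial bound on the number of limit cycles of a planar system, and in particular of a Li\'enard system. We consider this question for continuous piecewise linear systems, where the number of zones plays the role of the degree, and we answer it in the negative. For large $m$, we construct such a system with at most $m$ parallel zones, a single equilibrium, and at least $m^{c(\log\log m)^{1/4}}$ limit cycles. The proof turns the sign changes of any sum of products of sparse polynomials into limit cycles, using polynomially many zones, and then applies a recent counterexample to the real $\tau$-conjecture.
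\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A \textit{limit cycle} of a planar differential system is a closed orbit that is isolated among closed orbits. Consider a Li\'enard system
\begin{equation}\label{eq:Lienard}
\dot x=y-F(x),\qquad \dot y=-g(x),
\end{equation}
with $F,g:\R\to\R$ continuous. It is \textit{piecewise linear with $m$ zones} if $\R$ can be divided into $m$ intervals on each of which both $F$ and $g$ are affine. Such systems model oscillators and electronic circuits, and they serve as normal forms for continuous piecewise linear systems with parallel switching lines (cf.~\cite{CFPT02}). We call~\eqref{eq:Lienard} \textit{monotone} if $g$ is strictly increasing and $g(0)=0$. In that case $(0,F(0))$ is the only equilibrium, and all limit cycles are nested around it.

For polynomial systems, S.~Smale~\cite{Sma98} asked whether the number of limit cycles is bounded by a power of the degree, and he singled out~\eqref{eq:Lienard} with $g(x)=x$ as a test case. There, the bound $\lfloor(\deg F-1)/2\rfloor$ conjectured in~\cite{LMP77} was disproved in~\cite{DPR07}, and examples with $\deg F-2$ limit cycles were given in~\cite{DH15}. Superpolynomially many limit cycles for polynomial systems have recently been announced in the preprint~\cite{Ger26}, which we know only through its citation in~\cite{Fri26}.

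For piecewise linear systems, the natural substitute for the degree is the number of zones. E.~Freire, E.~Ponce, F.~Rodrigo and F.~Torres~\cite{FPRT98} proved that a continuous system with two zones has at most one limit cycle. J.~Llibre, E.~Ponce and X.~Zhang~\cite{LPZ03} showed that every number of limit cycles occurs when enough zones are allowed. A.~Tonnelier conjectured that~\eqref{eq:Lienard} has up to $2(m-1)$ limit cycles when $g(x)=x$ and $F$ may be discontinuous, and he constructed systems with that many~\cite{Ton05}. All lower bounds for parallel zones that we have found in the literature grow linearly with $m$.

In this paper, we show that the piecewise linear form of Smale's question has a negative answer, even for monotone systems.

\begin{theorem}\label{Th:Main}
There is a constant $c>0$ such that, for every sufficiently large $m$, some monotone continuous piecewise linear system~\eqref{eq:Lienard} with at most $m$ zones has at least
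$$m^{\,c(\log\log m)^{1/4}}$$
limit cycles. In particular, the number of limit cycles of a continuous piecewise linear planar system is not bounded by any polynomial in its number of zones.
\end{theorem}

Our systems have a non-linear $g$, and we make no claim about the special case $g(x)=x$.

Theorem~\ref{Th:Main} comes from a link with the positive roots of sparse polynomials. A polynomial $P\in\R[X]$ is of \textit{type} $(k,r,t)$ if it can be written as
\begin{equation}\label{eq:type}
P=\sum_{i=1}^k\prod_{j=1}^r f_{ij},
\end{equation}
where every $f_{ij}\in\R[X]$ has at most $t$ monomials. We say that a real function \textit{changes sign $N$ times} on an interval if it takes non-zero values of alternating signs at some $N+1$ increasing points of that interval. Most of the paper is devoted to the following result.

\begin{proposition}\label{Prop:Transfer}
If a polynomial of type $(k,r,t)$ changes sign $N$ times on $\R_{>0}$, then there is a monotone continuous piecewise linear system~\eqref{eq:Lienard} with $O(k^2r^6t^2)$ zones and at least $N$ limit cycles. The implied constant is absolute.
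\end{proposition}

Note that the number of zones does not depend on the degree of the polynomial. P.~Koiran's real $\tau$-conjecture~\cite{Koi11} predicted that $N$ is bounded by a polynomial in $krt$. It is now known to be false, and we use the following counterexample of D.~Frijio, who points to related constructions in~\cite{Ger26}. It is the only non-classical result that we need, and it determines the rate of growth in Theorem~\ref{Th:Main}.

\begin{theorem}[{\cite[Corollary 5.2]{Fri26}}]\label{Th:Frijio}
For every sufficiently large $n$, there is a polynomial of degree $2^n-1$ with $2^n-1$ distinct positive roots that is of type $(k,r,t)$, where $\log(krt)=O\big(n/(\log n)^{1/4}\big)$.
\end{theorem}

We now outline the proof of Proposition~\ref{Prop:Transfer}. The closed orbits of~\eqref{eq:Lienard} correspond to the intersection points of the graphs of two half-return maps, one for $x>0$ and one for $x<0$. We work near a degenerate situation in which the two graphs coincide, and we arrange that the first non-vanishing term of their difference has the signs of $P$. The products in~\eqref{eq:type} are produced by commutators of flows, in the spirit of the simulation of formulas by M.~Ben-Or and R.~Cleve~\cite{BC92}. The difficulty is that a commutator uses a map together with its inverse. In a monotone system, the maps that carry orbits to the right across the half-plane $x>0$ are increasing and strictly concave, so their inverses are not available. We get around this by hiding each flow, up to an error of high order, behind a power map $v\mapsto v^\theta$ with $\theta<1$.

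Section~\ref{Sec:Transition} describes the maps that a few zones can produce, and explains how two of them give rise to limit cycles. In Section~\ref{Sec:Jets}, we prescribe the expansion of such a map at a singular point. Section~\ref{Sec:Cycles} contains the proofs of Proposition~\ref{Prop:Transfer} and Theorem~\ref{Th:Main}.

\section{A short account of transition maps}\label{Sec:Transition}

Away from the graph of $F$, the orbits of~\eqref{eq:Lienard} are graphs of solutions of
\begin{equation}\label{eq:orbit}
\frac{dy}{dx}=-\frac{g(x)}{y-F(x)}.
\end{equation}
It is convenient to let $F$ have jumps at first. They will be removed in Subsection~\ref{Subs:Closing}.

\subsection{Profiles and realizable maps}

A \textbf{profile} with $m$ pieces is a pair of functions $(F,g)$ on an interval $[0,d]$, divided into $m$ subintervals, such that
\begin{itemize}
\item both $F$ and $g$ are affine in the interior of each subinterval, and
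\item the function $g$ is continuous and strictly increasing, with $g(0)\geq0$.
\end{itemize}
At a subdivision point, $F$ is given one of its one-sided limits. A number $y_0$ is \textbf{admissible} if~\eqref{eq:orbit} has a continuous, piecewise smooth solution on $[0,d]$ with $y(0)=y_0$ and $\inf\,(y-F)>0$. The \textbf{transition map} $T:y_0\mapsto y(d)$ is continuous on the open set of admissible numbers.

If the final value of $g$ in one profile equals its initial value in another, then we may translate the second profile and append it to the first. The numbers of pieces add up and the transition maps are composed.

\begin{definition}\label{Def:Real}
Let $U$ be an open interval. A continuous map $h:U\to\R$ is \textbf{realizable with $m$ pieces}, written $h\in\cR_m$, if the following holds. For every compact interval $J\subset U$, every increasing affine map $A$, every $g_0\geq0$ and every $\delta>0$, there exist a profile with at most $m$ pieces and $g(0)=g_0$, and an increasing affine map $B$, such that all points of $A(J)$ are admissible and
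$$|B\circ T\circ A-h|<\delta\quad\text{on }J.$$
\end{definition}

Here and below, increasing affine maps have positive slope.

\begin{lemma}\label{L:Rules}
The classes $\cR_m$ have the following properties.
\begin{enumerate}
\item The class $\cR_m$ is stable under restriction to open subintervals, and under composition on either side with increasing affine maps.
\item A locally uniform limit of maps $U\to\R$ in $\cR_m$ belongs to $\cR_m$.
\item If $h_1:U_1\to U_2$ is in $\cR_{m_1}$ and $h_2:U_2\to\R$ is in $\cR_{m_2}$, then $h_2\circ h_1\in\cR_{m_1+m_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two properties are immediate from Definition~\ref{Def:Real}. For the third, let $J$, $A$, $g_0$ and $\delta$ be given. Choose a compact interval $J'\subset U_2$ containing $h_1(J)$ in its interior. Realize $h_1$ on $J$ by $B_1\circ T_1\circ A$, so accurately that this map takes its values in $J'$ and that
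$$|h_2\circ B_1\circ T_1\circ A-h_2\circ h_1|<\delta/2\quad\text{on }J.$$
Next, realize $h_2$ on $J'$ within $\delta/2$ by $B_2\circ T_2\circ B_1^{-1}$, using a profile whose initial value of $g$ is the final value in the first profile. Appending it to the first profile gives the result.
\end{proof}

\subsection{Two elementary pieces}

We use only two kinds of pieces, in which the linear system is a center or a node. For $c\in\R$ and $\rho>0$, put
$$S_{c,\rho}(y)=c+\sqrt{(y-c)^2-\rho},\qquad y>c+\sqrt\rho.$$

\begin{lemma}\label{L:Center}
For every $g_0\geq0$, the map $S_{c,\rho}$ is the transition map of a profile with one piece and $g(0)=g_0$. Moreover, $S_{c,\rho}\in\cR_1$.
\end{lemma}

\begin{proof}
Take $F=c$ and $g(x)=g_0+x$. Then $(y-c)^2+2\int_0^xg$ is constant along solutions of~\eqref{eq:orbit}, and it suffices to choose $d$ with $2\int_0^dg=\rho$. The second assertion follows from the identity $A^{-1}\circ S_{A(c),a^2\rho}\circ A=S_{c,\rho}$, where $a$ is the slope of $A$.
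\end{proof}

For $0<\theta<1$, put
$$H_\theta(w)=w(1+w)^{\theta-1}.$$
Its derivative is $(1+\theta w)(1+w)^{\theta-2}$, so $H_\theta$ is an increasing diffeomorphism of $\R_{>0}$. We define $N_\theta:\R_{>0}\to\R_{>0}$ by
\begin{equation}\label{eq:N}
H_\theta\big(N_\theta(v)\big)=v^\theta.
\end{equation}
Since $H_\theta(w)=w+O(w^2)$, we have $N_\theta(v)/v^\theta\to1$ as $v\to0$.

\begin{lemma}\label{L:Node}
For $0<\theta<1$, the maps $N_\theta$ and $v\mapsto v^\theta$ on $\R_{>0}$ belong to $\cR_1$.
\end{lemma}

\begin{proof}
Put $\alpha=\sqrt{1-\theta}$ and $\beta=1/\alpha$, and consider the linear system
\begin{equation}\label{eq:node}
\dot\xi=z+(\alpha+\beta)\xi,\qquad \dot z=-\xi.
\end{equation}
In the coordinates $(p,q)$ defined by $\xi=q-p$ and $z=\beta p-\alpha q$, it becomes $\dot p=\alpha p$, $\dot q=\beta q$. As $\alpha/\beta=1-\theta$, the function $pq^{\theta-1}$ is a first integral on the sector $0<p\leq q$. An orbit starting in this sector stays in it, satisfies $\dot\xi=\beta q-\alpha p>0$, and has $\xi\to+\infty$.

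Let $A(v)=av+b$ with $a>0$, and put $\xi_1=a/(\beta-\alpha)$. For $v>0$, the point $(\xi,z)=(0,av)$ has $p=q=\xi_1v$. Its orbit meets the line $\xi=\xi_1$ transversally, at a point with $p=\xi_1w$ and $q=\xi_1(1+w)$ for some $w>0$. The first integral gives $H_\theta(w)=v^\theta$. Hence, at that point,
\begin{equation}\label{eq:exit}
z=aN_\theta(v)-\alpha\xi_1.
\end{equation}

Now let $g_0\geq0$ and a compact interval $J\subset\R_{>0}$ be given. For large $M$, put
$$\xi(x)=g_0/M+Mx,\qquad g(x)=M\xi(x),\qquad F(x)=b-(\alpha+\beta)\xi(x),$$
and define $d$ by $\xi(d)=\xi_1$. This is a profile with one piece and $g(0)=g_0$. With $z=y-b$, equation~\eqref{eq:orbit} becomes the equation of the orbits of~\eqref{eq:node}, and $y-F$ equals the right-hand side of the first equation of~\eqref{eq:node}. The initial value $A(v)$ corresponds to the point $(g_0/M,av)$, which tends to $(0,av)$ as $M\to\infty$. Thus $A(J)$ consists of admissible numbers for large $M$, and $T(A(v))-b$ tends to~\eqref{eq:exit} uniformly on $J$. This shows that $N_\theta\in\cR_1$.

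Finally, $\sigma^{-\theta}N_\theta(\sigma v)$ tends to $v^\theta$ locally uniformly as $\sigma\to0$, and Lemma~\ref{L:Rules} applies.
\end{proof}

When $\int g$ is taken as the independent variable,~\eqref{eq:orbit} is a backward chordal Loewner equation driven by $F$. The two pieces above correspond to its classical solutions with constant and square-root driving functions (see~\cite{KNK04}).

\subsection{From realizable maps to limit cycles}\label{Subs:Closing}

\begin{proposition}\label{Prop:Closing}
Let $h_1\in\cR_{m_1}$ and $h_2\in\cR_{m_2}$ be defined on the same open interval, and assume that $h_1-h_2$ changes sign $N\geq 1$ times. Then some monotone continuous piecewise linear system~\eqref{eq:Lienard} with at most $2(m_1+m_2)+7$ zones has at least $N$ limit cycles.
\end{proposition}

\begin{proof}
Let $v_0<\dots<v_N$ be points at which $h_1-h_2$ takes non-zero values of alternating signs, and put $J=[v_0,v_N]$. We say that a function \textit{alternates} if it has the same property at these points. For $i=1,2$, realize $h_i$ on $J$ with $A=\mathrm{id}$ and $g_0=0$, so accurately that $B_1\circ T_1-B_2\circ T_2$ alternates.

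\smallskip
\textit{Step 1: matching the scales.} For fixed $\kappa>1$ and $C\to+\infty$, we have
$$S_{-C,\,C^2(1-\kappa^{-2})}(y)=-C+\sqrt{C^2/\kappa^2+2Cy+y^2}=-C+C/\kappa+\kappa y+O(1/C),$$
uniformly on compact sets. Let $b_i$ be the slope of $B_i$, and choose $\kappa_0$ such that $\kappa_0b_1,\kappa_0b_2>1$. Using Lemma~\ref{L:Center}, append to the $i$-th profile the above piece with $\kappa=\kappa_0b_i$. The new transition maps satisfy
$$\widetilde T_i=\kappa_0\,B_i\circ T_i+e_i+O(1/C)\quad\text{on }J,$$
where $e_i$ is a constant depending on $C$. We fix $C$ so large that $(\widetilde T_1-e_1)-(\widetilde T_2-e_2)$ alternates. Denote the resulting profiles by $(F_i,g_i)$ and their intervals by $[0,d_i]$.

\smallskip
\textit{Step 2: returning to the line $x=0$.} Let $D$ be large. Extend the $i$-th profile to $x>d_i$ by
$$F_i(x)=-D+e_i/2,\qquad g_i(x)=g_i(d_i)+x-d_i.$$
In this last zone, the orbits lie on ellipses symmetric about the line $y=-D+e_i/2$. For $v\in J$, the orbit of $(0,v)$ enters this zone at height $\widetilde T_i(v)$, and therefore comes back to $x=d_i$ at height $-2D+e_i-\widetilde T_i(v)$. It then crosses $[0,d_i]$ from right to left, below the graph of $F_i$. As $F_i$ and $g_i$ are bounded on $[0,d_i]$ independently of $D$, equation~\eqref{eq:orbit} gives $dy/dx=O(1/D)$ during this crossing. The orbit thus reaches $x=0$ at height
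$$R_i(v)=-2D-\big(\widetilde T_i(v)-e_i\big)+O(1/D).$$
We fix $D$ so large that $R_1-R_2$ alternates. Define
$$(F(x),g(x))=\begin{cases}(F_1(x),\,g_1(x))&\text{for }x\geq0,\\ (F_2(-x),\,-g_2(-x))&\text{for }x<0.\end{cases}$$
Then $g$ is continuous and strictly increasing, and $g(0)=0$. Changing the signs of both $x$ and time turns the system on $x<0$ into the one defined by $(F_2,g_2)$. Hence the orbit of $(0,v)$ first meets the line $x=0$ again at $(0,R_1(v))$ in forward time, and at $(0,R_2(v))$ in backward time.

\smallskip
\textit{Step 3: removing the jumps.} There are at most $m_1+m_2+4$ zones, so $F$ has at most $m_1+m_2+3$ jumps. Let $x_*$ be one of them. Whenever one of the arcs considered in Step~2 meets the line $x=x_*$, it does so either above both one-sided limits of $F$ at $x_*$, or below both. Since $J$ is compact, its distance to these limits is bounded away from zero.

On $[x_*,x_*+\delta]$, replace $F$ by the affine function joining its left limit at $x_*$ to $F(x_*+\delta)$. Near the crossing points, $|y-F|$ stays bounded away from zero as $\delta\to0$. Therefore crossing this thin strip changes $y$ by $O(\delta)$, for both the old and the new system. Do this at every jump. For small $\delta$, the maps $R_1$ and $R_2$ of the new system are defined on $J$ and are uniformly close to the old ones, so $R_1-R_2$ still alternates. The new system is continuous and monotone, and it has at most $2(m_1+m_2)+7$ zones.

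\smallskip
\textit{Step 4: counting.} The arcs defining $R_1$ and $R_2$ meet all boundaries of zones transversally, so $R_1-R_2$ is analytic near $J$. It is not identically zero, and it vanishes in each interval $(v_{j-1},v_j)$. It thus has at least $N$ zeros in the interior of $J$, all of them isolated. The two half-lines of $x=0$ issued from the equilibrium are transversal to the flow, so a closed orbit meets each of them at most once. It follows that the orbit of $(0,v)$ is closed if and only if $R_1(v)=R_2(v)$, and that distinct zeros give distinct limit cycles.
\end{proof}

\section{First construction: prescribed expansions}\label{Sec:Jets}

The goal of this section is to show that, after a power map, any germ tangent to the identity can be realized up to order $K$ with $K+1$ pieces. By~\eqref{eq:N}, a node produces a power map followed by the distortion $H_\theta^{-1}$. We will undo this distortion by a composition of maps $S_{c,\rho}$. The point is that this requires \emph{strictly positive} values of all parameters $\rho$, which leaves room to perturb them in every direction.

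For a real analytic germ $\varphi(y)=y+a_2y^2+a_3y^3+\cdots$, we write $j_K\varphi=(a_2,\dots,a_K)\in\R^{K-1}$.

\subsection{Undoing the distortion}

\begin{lemma}\label{L:Open}
For every $K\geq2$, there is $\theta_K\in(0,1)$ with the following property. If $\theta_K<\theta<1$, then every vector in some neighborhood of $j_KH_\theta$ is equal to $j_K\chi$ for an analytic map $\chi(y)=y+O(y^2)$ that is defined on $(-1/2,1/2)$ and belongs to $\cR_{K-1}$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_{K-1}\in(0,1)$ be the nodes of the Gauss--Legendre quadrature on $[0,1]$, and let $u^*=(u_1^*,\dots,u_{K-1}^*)$ be its vector of weights. The nodes are distinct, the weights are positive, and
\begin{equation}\label{eq:Gauss}
\sum_{i=1}^{K-1}u_i^*\,b_i^{\,j-2}=\int_0^1b^{\,j-2}\,db=\frac1{j-1}\qquad\text{for }j=2,\dots,K.
\end{equation}
For $u\in\R^{K-1}$ close to $0$, put $c_i=-1/b_i<-1$ and $\rho_i=2u_i/b_i^3$, and define
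$$\Sigma_u=S_{c_{K-1},\rho_{K-1}}\circ\dots\circ S_{c_1,\rho_1},\qquad \chi_u(y)=\frac{\Sigma_u(y)-\Sigma_u(0)}{\Sigma_u'(0)}.$$
The formula for $S_{c,\rho}$ also makes sense for $\rho\leq0$. Thus $\chi_u(y)$ is analytic in $(u,y)$ for $u$ near $0$ and $|y|<1/2$, and $\chi_0$ is the identity. If all $u_i$ are positive, then $\chi_u\in\cR_{K-1}$ by Lemmas~\ref{L:Rules} and~\ref{L:Center}.

Consider the analytic map $\Phi(u)=j_K\chi_u$, which vanishes at $u=0$. We have
$$S_{c_i,\rho_i}(y)=y-\frac{\rho_i}{2(y-c_i)}+O(\rho_i^2)=y+u_i\sum_{j\geq0}(-1)^{j+1}b_i^{\,j-2}y^j+O(u_i^2).$$
Passing from $\Sigma_u$ to $\chi_u$ changes the coefficients of $y^2,\dots,y^K$ only by $O(|u|^2)$. Therefore
$$d\Phi_0(u)=\Big((-1)^{j+1}\sum_{i}u_ib_i^{\,j-2}\Big)_{j=2,\dots,K}.$$
Up to the signs of its rows, the matrix of $d\Phi_0$ is a Vandermonde matrix. Hence $\Phi$ is a diffeomorphism between two neighborhoods of $0$.

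On the other hand, as $\theta\to1$,
$$H_\theta(w)=w-(1-\theta)\,w\log(1+w)+O\big((1-\theta)^2\big),$$
and the coefficient of $w^j$ in $-w\log(1+w)$ is $(-1)^{j+1}/(j-1)$. By~\eqref{eq:Gauss}, this means that $j_KH_\theta=(1-\theta)\,d\Phi_0(u^*)+O((1-\theta)^2)$. We deduce that
$$\Phi^{-1}(j_KH_\theta)=(1-\theta)\,u^*+O\big((1-\theta)^2\big).$$
For $\theta$ close enough to $1$, all coordinates of this vector are positive. By continuity, $\Phi^{-1}$ then has positive coordinates on a neighborhood of $j_KH_\theta$.
\end{proof}

\subsection{Arbitrary germs}

\begin{proposition}\label{Prop:Jets}
Let $K\geq2$, let $0<\theta<1$, and let $\varphi(y)=y+O(y^2)$ be a real analytic germ. There is a map $h\in\cR_{K+1}$, defined on some interval $(0,v_*)$, such that
\begin{equation}\label{eq:jet}
h(v)=\varphi(v^\theta)+O\big(v^{\theta(K+1)}\big)\qquad\text{as }v\to0.
\end{equation}
\end{proposition}

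\begin{proof}
Choose $\theta'$ with $\max(\theta,\theta_K)<\theta'<1$. The germs $\varphi_\sigma(y)=\varphi(\sigma y)/\sigma$ tend to the identity as $\sigma\to0$, so $j_K(\varphi_\sigma\circ H_{\theta'})$ tends to $j_KH_{\theta'}$. By Lemma~\ref{L:Open}, we can fix $\sigma>0$ and $\chi\in\cR_{K-1}$ such that
$$\chi(w)=\varphi_\sigma\big(H_{\theta'}(w)\big)+O(w^{K+1}).$$
Put
$$w(v)=N_{\theta'}\big(\sigma^{-1/\theta'}v^{\theta/\theta'}\big)\qquad\text{and}\qquad h(v)=\sigma\,\chi(w(v)).$$
Then $w(v)=O(v^\theta)$, so $h$ is defined for small $v>0$. By Lemmas~\ref{L:Rules} and~\ref{L:Node}, the map $w$ belongs to $\cR_2$, and hence $h\in\cR_{K+1}$. Equation~\eqref{eq:N} gives $H_{\theta'}(w(v))=v^\theta/\sigma$, and~\eqref{eq:jet} follows.
\end{proof}

\section{Second construction: many limit cycles}\label{Sec:Cycles}

\subsection{Words and reduced functions}

A \textbf{letter} is a pair $(c,\mu)\in\R\times\R_{>0}$. We associate with it the flow of the vector field $ce^{\mu s}\partial_s$ at time $\eps$, namely
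\begin{equation}\label{eq:letter}
s\longmapsto s-\frac1\mu\log\big(1-\eps c\mu e^{\mu s}\big)=s+\eps ce^{\mu s}+O(\eps^2).
\end{equation}
A \textbf{word} $W$ is a finite sequence of letters, and $|W|$ denotes its length. We write $W_\eps$ for the map obtained by applying the flows~\eqref{eq:letter} one after the other, starting from the first letter. The function $W_\eps(s)$ is analytic in $(\eps,s)$ near $\{0\}\times\R$, and $W_0$ is the identity. Reversing a word and changing the sign of every $c$ gives a word of the same length whose map is $W_\eps^{-1}$. All estimates in $\eps$ below are uniform on compact sets.

\begin{definition}
Let $p\geq1$. A word $W$ has \textbf{reduced function} $a$ \textbf{in order} $p$ if
$$W_\eps(s)=s+\eps^pa(s)+O(\eps^{p+1}).$$
\end{definition}

\begin{lemma}\label{L:Words}
Assume that the words $U$ and $V$ have reduced functions $a$ and $b$ in orders $p$ and $q$ respectively.
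\begin{enumerate}
\item If $p=q$, then their concatenation has reduced function $a+b$ in order $p$.
\item The commutator word, whose map is $(U_\eps\circ V_\eps)^{-1}\circ V_\eps\circ U_\eps$, has length $2|U|+2|V|$ and reduced function $ab'-a'b$ in order $p+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear. For the second, write $U_\eps(s)=s+\eps^pa_\eps(s)$ and $V_\eps(s)=s+\eps^qb_\eps(s)$, where $a_\eps(s)$ and $b_\eps(s)$ are analytic in $(\eps,s)$, with $a_0=a$ and $b_0=b$. Then
\begin{align*}
V_\eps(U_\eps(s))-U_\eps(V_\eps(s))&=\eps^q\big(b_\eps(U_\eps(s))-b_\eps(s)\big)-\eps^p\big(a_\eps(V_\eps(s))-a_\eps(s)\big)\\
&=\eps^{p+q}(ab'-a'b)(s)+O(\eps^{p+q+1}).
\end{align*}
It remains to apply $(U_\eps\circ V_\eps)^{-1}$, whose derivative is $1+O(\eps)$.
\end{proof}

\subsection{Sums of products}

Let $P$ be a polynomial~\eqref{eq:type} of type $(k,r,t)$. When $a$ and $b$ grow at very different exponential rates, $ab'-a'b$ is close to a multiple of the product $ab$. We use this to obtain $P$ as a reduced function.

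\begin{lemma}\label{L:Product}
Assume that $r$ is a power of two. There exist an integer $\ell\leq kr^2t$, and triples $(c_\nu,j_\nu,e_\nu)\in\R\times\{1,\dots,r\}\times\mathbb{Z}_{\geq0}$ for $\nu=1,\dots,\ell$, with the following property. For every $\omega>0$, the word with letters $(c_\nu,\,j_\nu\omega+e_\nu)$ has reduced function
\begin{equation}\label{eq:reduced}
\gamma\,\omega^{r-1}e^{r(r+1)\omega s/2}\Big(P(e^s)+\omega^{-1}E(\omega^{-1},e^s)\Big)
\end{equation}
in order $r$, where the constant $\gamma>0$ and the real polynomial $E$ do not depend on $\omega$.
\end{lemma}

\begin{proof}
Fix $i\in\{1,\dots,k\}$. A \textit{block} is a set of consecutive integers obtained from $\{1,\dots,r\}$ by repeated halving, and $n_I$ denotes the sum of the elements of a block $I$. We construct for every block $I$ a word of length at most $|I|^2t$ whose reduced function in order $|I|$ is
\begin{equation}\label{eq:block}
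\gamma_I\,\omega^{|I|-1}e^{n_I\omega s}\,Q_I,\qquad Q_I=\prod_{j\in I}f_{ij}(e^s)+\omega^{-1}E_{i,I}(\omega^{-1},e^s).
\end{equation}
Here $E_{i,I}$ is a polynomial, and $\gamma_I>0$ depends only on $I$.

If $I=\{j\}$, we take one letter $(c,\,j\omega+e)$ for each monomial $cX^e$ of $f_{ij}$. By~\eqref{eq:letter}, the reduced function in order one is $e^{j\omega s}f_{ij}(e^s)$.

Otherwise, let $I_1$ and $I_2$ be the lower and upper halves of $I$, and take the commutator of their words. Its length is at most $4(|I|/2)^2t=|I|^2t$. By Lemma~\ref{L:Words}, its reduced function in order $|I|$ is
$$\gamma_{I_1}\gamma_{I_2}\,\omega^{|I|-2}e^{n_I\omega s}\Big((n_{I_2}-n_{I_1})\,\omega\,Q_{I_1}Q_{I_2}+Q_{I_1}Q_{I_2}'-Q_{I_1}'Q_{I_2}\Big),$$
where the derivatives are taken in $s$. This has the form~\eqref{eq:block}, with $\gamma_I=\gamma_{I_1}\gamma_{I_2}(n_{I_2}-n_{I_1})>0$.

Finally, concatenate the $k$ words obtained for $I=\{1,\dots,r\}$ and $i=1,\dots,k$. Since $\gamma_I$ does not depend on $i$, the sum of their reduced functions is of the form~\eqref{eq:reduced}.
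\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Transfer}}

We may assume that $N\geq1$. Inserting factors equal to $1$ in~\eqref{eq:type}, we may also assume that $r$ is a power of two, since this at most doubles $r$. Let $s_0<\dots<s_N$ be such that the numbers $P(e^{s_0}),\dots,P(e^{s_N})$ are non-zero with alternating signs.

\subsubsection{Choosing the exponents}
With the notation of Lemma~\ref{L:Product}, put for $\nu=1,\dots,\ell$
$$\mu_\nu=j_\nu\omega+e_\nu,\qquad q_\nu=\nu j_\nu,\qquad \lambda_\nu=\frac{\mu_\nu}{q_\nu}=\frac\omega\nu+\frac{e_\nu}{\nu j_\nu}.$$
We fix $\omega$ so large that
\begin{itemize}
\item the function~\eqref{eq:reduced}, which we denote by $a$, has the same sign as $P(e^s)$ at $s_0,\dots,s_N$, and
\item the inequalities $\lambda_1>\lambda_2>\dots>\lambda_\ell>0$ hold.
\end{itemize}
Let $W$ be the corresponding word. Put $\lambda_0=2\lambda_1$ and $\theta_\nu=\lambda_\nu/\lambda_{\nu-1}\in(0,1)$.

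The $\nu$-th letter will be performed in the coordinate $y=e^{\lambda_\nu s}$. Since $e^{\mu_\nu s}=y^{q_\nu}$, its flow~\eqref{eq:letter} reads $y\mapsto y(1-\eps c_\nu\mu_\nu y^{q_\nu})^{-1/q_\nu}$ in this coordinate. One passes from the previous coordinate to this one by the power map with exponent $\theta_\nu$. Hence the maps
$$\psi_{\nu,\eps}(v)=v^{\theta_\nu}\big(1-\eps c_\nu\mu_\nu v^{\theta_\nu q_\nu}\big)^{-1/q_\nu}$$
satisfy
\begin{equation}\label{eq:conj}
\psi_{\ell,\eps}\circ\dots\circ\psi_{1,\eps}\big(e^{\lambda_0s}\big)=e^{\lambda_\ell W_\eps(s)}.
\end{equation}
Note that the integers $q_\nu$ are at most $\ell r$, whatever the sizes of $\omega$ and of the exponents $e_\nu$.

\subsubsection{Realizing the letters}
Apply Proposition~\ref{Prop:Jets} with
$$K_\nu=(r+1)q_\nu,\qquad \theta=\theta_\nu,\qquad \varphi_\nu(y)=y\big(1-c_\nu\mu_\nu y^{q_\nu}\big)^{-1/q_\nu}.$$
We obtain a map $h_\nu\in\cR_{K_\nu+1}$ that does not depend on $\eps$. For $\eps>0$, put $\sigma=\eps^{1/q_\nu}$ and
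$$h_{\nu,\eps}(v)=\sigma^{-1}h_\nu\big(\sigma^{1/\theta_\nu}v\big).$$
This map belongs to $\cR_{K_\nu+1}$ as well, and its domain exhausts $\R_{>0}$ as $\eps\to0$. We have $\sigma^{-1}\varphi_\nu(\sigma v^{\theta_\nu})=\psi_{\nu,\eps}(v)$ and $\sigma^{K_\nu}=\eps^{r+1}$. Therefore~\eqref{eq:jet} gives
\begin{equation}\label{eq:error}
h_{\nu,\eps}=\psi_{\nu,\eps}+O(\eps^{r+1}),
\end{equation}
uniformly on compact subsets of $\R_{>0}$.

\subsubsection{The two halves of the system}
Let $U$ be an open interval that contains the points $e^{\lambda_0s_0},\dots,e^{\lambda_0s_N}$ and whose closure is a compact subset of $\R_{>0}$. As $\eps\to0$, the maps $\psi_{\nu,\eps}$ converge to power maps, together with their derivatives, on compact subsets of $\R_{>0}$. In particular, they are uniformly Lipschitz there. By~\eqref{eq:error} and induction on $\nu$, the composition
$$h^+_\eps=h_{\ell,\eps}\circ\dots\circ h_{1,\eps}$$
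is defined on $U$ for small $\eps$, and it differs there from $\psi_{\ell,\eps}\circ\dots\circ\psi_{1,\eps}$ by $O(\eps^{r+1})$. Put $h^-(v)=v^{\lambda_\ell/\lambda_0}$. Since $W$ has reduced function $a$ in order $r$, equation~\eqref{eq:conj} yields
$$h^+_\eps\big(e^{\lambda_0s}\big)-h^-\big(e^{\lambda_0s}\big)=\eps^r\lambda_\ell\,e^{\lambda_\ell s}a(s)+O(\eps^{r+1}).$$
Thus $h^+_\eps-h^-$ changes sign $N$ times on $U$ when $\eps>0$ is small enough.

By Lemma~\ref{L:Node}, we have $h^-\in\cR_1$. By Lemma~\ref{L:Rules}, the map $h^+_\eps$ is realizable with
$$\sum_{\nu=1}^\ell(K_\nu+1)\leq\ell\big(\ell r(r+1)+1\big)\leq3\ell^2r^2\leq3k^2r^6t^2$$
pieces. Proposition~\ref{Prop:Closing} now gives a monotone continuous piecewise linear system with at most $6k^2r^6t^2+9$ zones and at least $N$ limit cycles.\qed

\subsection{Proof of Theorem~\ref{Th:Main}}

The roots of the polynomial in Theorem~\ref{Th:Frijio} are simple, because their number equals its degree. So this polynomial changes sign $2^n-1$ times on $\R_{>0}$. By Proposition~\ref{Prop:Transfer}, there is a constant $C>0$ such that, for every large $n$, some monotone continuous piecewise linear system with at most $\exp\big(Cn/(\log n)^{1/4}\big)$ zones has at least $2^n-1$ limit cycles.

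Given a large integer $m$, take
$$n=\big\lfloor C^{-1}(\log m)(\log\log m)^{1/4}\big\rfloor.$$
Then $n\geq\log m$, and hence $Cn/(\log n)^{1/4}\leq\log m$. The corresponding system has at most $m$ zones. For any fixed $0<c<C^{-1}\log2$ and all large $m$, it has at least
$$2^n-1\geq m^{\,c(\log\log m)^{1/4}}$$
limit cycles.\qed

\end{document}
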